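\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\setlist[enumerate,1]{label=\roman*., leftmargin=8mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\br}{\bar\rho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{span}

\title{A short proof of the nonradial linear stability\\ of liquid Lane--Emden stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A liquid Lane--Emden star is a spherical equilibrium of the Euler--Poisson system with pressure $p=\rho^\gamma-1$. Lam proved that the operator $\mb L$ governing its linearised three-dimensional perturbations is non-negative, with a quantitative lower bound transverse to translations, if $\gamma\ge4/3$ or the central density is close to $1$, and that non-negativity fails if $\gamma<4/3$ and the central density is large. We give a short, self-contained proof of the whole theorem, including the radial statements that the original proof takes from earlier work. The interior and the surface of the star are combined into one measure. Schur's test then handles all nonradial modes, the Cauchy--Schwarz inequality gives radial stability, and a power of the radius gives instability. The constants are explicit, and stability holds whenever $(4-3\gamma)\br(0)^\gamma<4$.
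\end{abstract}

\section{Introduction}

\subsection{The Euler--Poisson system}

The density $\rho$, velocity $\mb u$ and gravitational potential $\phi$ of an isolated liquid star occupying a moving region $\Omega(t)\subset\R^3$ obey
\begin{alignat*}{2}
\partial_t\rho+\nabla\cdot(\rho\mb u)&=0&\qquad&\text{in }\Omega(t),\\
\rho(\partial_t+\mb u\cdot\nabla)\mb u+\nabla p+\rho\nabla\phi&=\mb 0&&\text{in }\Omega(t),\\
\Delta\phi&=4\pi\rho\mb 1_{\Omega(t)}&&\text{in }\R^3,
\end{alignat*}
with $\phi\to0$ at infinity and
\[
p=\rho^\gamma-1,\qquad\gamma\in[1,2].
\]
The surface $\partial\Omega(t)$ is carried by the flow and the pressure vanishes there. The density therefore jumps from $1$ to $0$ across the surface, which distinguishes a liquid star from a gaseous one.

\subsection{Lane--Emden stars}

The liquid Lane--Emden star of central density $\kappa>1$ is the static spherical solution with $\br(0)=\kappa$. Its density $\br$ is smooth on a closed ball $\overline{B_R}$, decreases in $r=|\mb x|$ from $\kappa$ to $\br(R)=1$, and satisfies
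\begin{equation}\label{E:LE}
\gamma\br^{\gamma-2}\br'=-w,\qquad\text{where}\qquad w(r):=\frac{4\pi}{r^2}\int_0^r\br(s)s^2\dd s
\end{equation}
is the gravitational acceleration. With $\bar p:=\br^\gamma-1$, this gives
\begin{equation}\label{E:LE2}
\bar p'=-\br w,\qquad (r^2w)'=4\pi r^2\br,\qquad w(R)=\gamma|\br'(R)|>0,
\end{equation}
and the monotonicity of $\br$ gives
\begin{equation}\label{E:w}
\frac{4\pi}{3}\br(r)\,r\le w(r)\le\frac{4\pi}{3}\kappa r.
\end{equation}
The only further information we need about the profile is the following lemma, which is used for instability. The bound on $R$ is a case of the decay estimate in \cite{Lam24}.

\begin{lemma}[Radius and core]\label{L:core}
Let $\gamma<4/3$ and $\kappa^\gamma>2$, and put $r_0:=\frac13\kappa^{\gamma/2-1}$. Then $r_0<R<1$, and $\br^\gamma\ge\frac12\kappa^\gamma$ on $[0,r_0]$.
\end{lemma}

\begin{proof}
By \eqref{E:LE} and \eqref{E:w}, $\frac{4\pi}3r\le-\gamma\br^{\gamma-3}\br'$. Integration over $[0,R]$ gives $\frac{2\pi}3R^2\le\frac{\gamma}{2-\gamma}<2$, so $R<1$. Next, $-(\br^\gamma)'=\br w\le\frac{4\pi}3\kappa^2r$, so
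\[
\br(r)^\gamma\ge\kappa^\gamma-\tfrac{2\pi}3\kappa^2r^2\ge\tfrac12\kappa^\gamma>1\qquad\text{for }r\le\min\{r_0,R\}.
\]
Since $\br(R)=1$, this forces $r_0<R$.
\end{proof}

\subsection{History and background}

That a barotropic gaseous star with outward decreasing density is stable against nonradial perturbations is the theorem of Antonov and Lebovitz \cite{Antonov,Lebovitz}. A simplified proof, for densities vanishing at the surface, was given by Aly and P\'erez \cite{AlyPerez}. Mathematical treatments of the linearised gaseous problem are due to Jang and Makino \cite{JangMakino} and Lin and Zeng \cite{LinZeng}, and, without the isentropic assumption, to Lin, Wang and Zhu \cite{LinWangZhu}.

For liquid stars, Lam \cite{Lam24} proved radial stability when $\gamma\ge4/3$ or $\kappa$ is close to $1$, and radial instability when $\gamma<4/3$ and $\kappa$ is large. The proof of instability uses a planar dynamical system to determine the tail of the profile. Hao and Miao \cite{HaoMiao} showed that this instability is also nonlinear. Lam \cite{LamTP} later counted the radial growing modes by a turning point principle, and Hao and Xu \cite{HaoXu} obtained relativistic counterparts of the linear radial results.

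The theorem considered here is the main result of Lam's paper \cite{Lam26}, in which no symmetry is imposed on the perturbation. There the displacement is expanded in vector spherical harmonics, and the energy of each mode is split into a bulk and a surface part. A nonlocal change of unknown turns their sum into non-negative terms for $l\ge1$, and Poincar\'e and trace inequalities give the lower bound. The mode $l=0$ is reduced to the theorem of \cite{Lam24}.

We prove the same theorem without any of these steps and without using the results of \cite{Lam24,Lam26,LamTP}. Apart from elementary calculus, we rely only on the classical facts about Newtonian potentials and spherical harmonics listed in Appendix~\ref{A}. The sources of the individual ideas are given at the start of Section~\ref{S:proof}.

\subsection{Notation}

All functions are real. We write $\mb e_1,\mb e_2,\mb e_3$ for the coordinate vectors, $\mb e_r=\mb x/r$, and $\ip{\bt_1}{\bt_2}_{\br}=\int_{B_R}\br\,\bt_1\cdot\bt_2\dd\mb x$. For a measure $\nu$, the inner product and norm of $L^2(\nu)$ are $\ip{\cdot}{\cdot}_\nu$ and $\|\cdot\|_\nu$. Values on $\partial B_R$ are traces, and $Y_{lm}$ are the real spherical harmonics. Constants hidden in $\lesssim$ and $\gtrsim$ depend only on $\gamma$ and $\kappa$.

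\section{Formulation and results}

\subsection{Perturbation of liquid Lane--Emden stars}

The linearised equation for the Lagrangian displacement $\bt$, derived in \cite{Lam26}, is $\partial_t^2\bt+\mb L\bt=\mb 0$, where
\begin{equation}\label{E:L}
\mb L\bt:=-\nabla\left(\gamma\br^{\gamma-2}g-\int_{B_R}\frac{g(\mb y)}{|\mb x-\mb y|}\dd\mb y+\int_{\partial B_R}\frac{(\bt\cdot\mb e_r)(\mb y)}{|\mb x-\mb y|}\dd S(\mb y)\right),\qquad g:=\nabla\cdot(\br\bt).
\end{equation}
The condition that the pressure vanish on the surface is built into the domain
\[
H:=\{\bt\in H^2(B_R;\R^3):\nabla\cdot\bt=0\text{ on }\partial B_R\}.
\]
We take \eqref{E:L} as the definition of $\mb L$.

\subsection{Properties of $\mb L$}

Define a measure on $\overline{B_R}$ and the associated Newtonian potential by
\begin{equation}\label{E:nu}
\mathrm d\nu:=\frac{\br^{2-\gamma}}{\gamma}\dd\mb x+\frac{1}{w(R)}\dd S,\qquad Vf(\mb x):=\int\frac{f(\mb y)}{|\mb x-\mb y|}\dd\nu(\mb y),
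\end{equation}
where $\mathrm dS$ is the surface measure of $\partial B_R$. To $\bt\in H$ we attach the scalar function
\[
f:=\gamma\br^{\gamma-2}g\in H^1(B_R),
\]
which is minus the Eulerian perturbation of the enthalpy. By \eqref{E:LE2},
\begin{equation}\label{E:norm}
\|f\|_\nu^2=\gamma\int_{B_R}\br^{\gamma-2}g^2\dd\mb x+\frac{\gamma}{|\br'(R)|}\int_{\partial B_R}g^2\dd S.
\end{equation}
Let $P$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradient fields, and extend $\br\bt$ by zero outside $B_R$.

\begin{lemma}[Scalar form of $\mb L$]\label{L:scalar}
For $\bt\in H$ and $\varphi\in H^1(B_R)$,
\begin{equation}\label{E:div}
\ip{f}{\varphi}_\nu=-\ip{\bt}{\nabla\varphi}_{\br}.
\end{equation}
Moreover, $\mb L\bt=-\nabla(f-Vf)$, and
\begin{equation}\label{E:form}
\ip{\mb L\bt}{\bt}_{\br}=\|f\|_\nu^2-\ip{Vf}{f}_\nu,\qquad\ip{Vf}{f}_\nu=4\pi\|P(\br\bt)\|_{L^2(\R^3)}^2.
\end{equation}
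\end{lemma}

\begin{proof}
On $\partial B_R$ we have $\br=1$ and $\nabla\cdot\bt=0$, so
\begin{equation}\label{E:bdry}
f=\gamma\br'(R)\,\bt\cdot\mb e_r=-w(R)\,\bt\cdot\mb e_r\qquad\text{on }\partial B_R.
\end{equation}
Hence $f\dd\nu=g\dd\mb x-\bt\cdot\mb e_r\dd S$. Now \eqref{E:div} is the divergence theorem, and \eqref{E:L} reads $\mb L\bt=-\nabla(f-Vf)$.

By Sobolev embedding, $g\in L^6(B_R)$ and $\bt$ is continuous on $\overline{B_R}$, so $Vf$ is continuous. By \eqref{E:div}, $f\nu$ is the distributional divergence of $\br\bt$ in $\R^3$, so $\nabla Vf=-4\pi P(\br\bt)$ (see Appendix~\ref{A}). In particular $Vf\in H^1(B_R)$. Taking $\varphi=f-Vf$ and $\varphi=Vf$ in \eqref{E:div} gives the two identities in \eqref{E:form}.
\end{proof}

We can now state the main theorem of \cite{Lam26}, with explicit constants. Put
\begin{equation}\label{E:const}
\sigma:=\gamma-\frac43\left(1-\kappa^{-\gamma}\right),
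\end{equation}
so that $\sigma>0$ if and only if $(4-3\gamma)\kappa^\gamma<4$.

\begin{theorem}[Boundedness and non-negativity of $\mb L$]\label{T:main}
Let $\gamma\in[1,2]$ and $\kappa>1$. Every $\bt\in H$, with $g=\nabla\cdot(\br\bt)$, satisfies
\begin{equation}\label{E:upper}
\ip{\mb L\bt}{\bt}_{\br}\le\|f\|_\nu^2\le\gamma\left(\|g\|_{L^2(B_R)}^2+\frac1{|\br'(R)|}\|g\|_{L^2(\partial B_R)}^2\right).
\end{equation}
Furthermore:
\begin{enumerate}
\item Suppose that $\sigma>0$, as is the case if $\gamma\ge4/3$ or $\kappa$ is close to $1$. Then $\ip{\mb L\bt}{\bt}_{\br}\ge0$ for all $\bt\in H$. If also $\ip{\bt}{\mb e_i}_{\br}=0$ for $i=1,2,3$, then
\begin{equation}\label{E:lower}
\ip{\mb L\bt}{\bt}_{\br}\ge c\,\|f\|_\nu^2\ge c'\left(\|g\|_{L^2(B_R)}^2+\frac1{\br'(R)^2}\|g\|_{L^2(\partial B_R)}^2\right),
\end{equation}
where $c=\min\{\frac{\sigma}{1+\sigma},\frac1\kappa,\frac25\}$ and $c'=c\gamma\min\{\kappa^{\gamma-2},|\br'(R)|\}$.
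\item Suppose that $\gamma<4/3$ and that $\kappa$ is sufficiently large, depending on $\gamma$. Then
\[
\inf_{\|\bt\|_H=1}\ip{\mb L\bt}{\bt}_{\br}<0.
\]
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{S:proof}.

\begin{remark}
The function $(4-3\gamma)4^\gamma$ decreases on $[1,4/3]$ and equals $4$ at $\gamma=1$. Case i.\ therefore covers every $\gamma\in[1,2]$ when $\kappa<4$. The condition $\sigma>0$ is only a sufficient one; the onset of radial instability is located in \cite{LamTP}. Our estimates for $l\ge1$ hold for all $\gamma$ and $\kappa$, so the proof also shows that $\mb L$ is non-negative on $H$ whenever it is non-negative on radial fields.
\end{remark}

The kernel and the coercivity bound for irrotational fields follow as in \cite{Lam26}.

\begin{corollary}[Kernel and coercivity of $\mb L$]
In case i., $\ker\mb L=\Span\{\mb e_1,\mb e_2,\mb e_3\}+\{\bt\in H:g=0\}$. If $\bt\in H$ is irrotational and $\ip{\bt}{\mb e_i}_{\br}=0$ for $i=1,2,3$, then
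\[
\ip{\mb L\bt}{\bt}_{\br}\gtrsim\|\bt\|_{L^2(B_R)}^2+\|\bt\cdot\mb e_r\|_{L^2(\partial B_R)}^2.
\]
\end{corollary}

\begin{proof}
If $g=0$ then $f=0$, so $\mb L\bt=\mb 0$. For $\bt=\mb e_i$ we have $f=-wx^i/r$, and $Vf=f$ by \eqref{E:diag} and \eqref{E:eigen} below, so $\mb L\mb e_i=\mb 0$. Conversely, an element of the kernel becomes orthogonal to the $\mb e_i$ after a constant vector is subtracted, and then $g=0$ by \eqref{E:lower}.

For the second claim write $\bt=\nabla\varphi$, where $\varphi$ has mean zero on $B_R$. By \eqref{E:div} and the Poincar\'e and trace inequalities, $\ip{\bt}{\bt}_{\br}\le\|f\|_\nu\|\varphi\|_\nu\lesssim\|f\|_\nu\|\bt\|_{L^2(B_R)}$. Together with \eqref{E:bdry} and \eqref{E:lower}, this gives the bound.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

By \eqref{E:form} we have to compare $V$ with the identity on $L^2(\nu)$. On spherical harmonics of degree $l$, $V$ acts through a positive kernel $k_l$, and $w$ is a positive eigenfunction of $k_1$ with eigenvalue $1$. Schur's test therefore controls all $l\ge1$. For the gap at $l=1$ we observe that $k_1$ dominates a rank-one kernel which the orthogonality condition annihilates. Subtracting that kernel and applying the same test gives the gap. The mode $l=0$ is treated by writing the energy in terms of $\nabla\cdot\bt$.

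Several of these ingredients are old. Using the translation mode as the ground state at $l=1$, and comparing higher $l$ with it, belongs to the classical theory \cite{Lebovitz,AlyPerez}; Lenzmann \cite{Lenzmann} argues in the same way with the multipole kernels for the Hartree equation. The operator $I-V$ is a liquid version of the density form used in \cite{LinZeng}. The test is Schur's \cite{Schur}, and the subtraction of a rank-one kernel is Doeblin's minorisation argument for Markov chains \cite{MeynTweedie}. The radial identity \eqref{E:radial} is a form of the variational principle for radial pulsations \cite{LedouxPekeris}, and trial functions of power type have been used for liquid stars in \cite{Lam24,HaoXu}. The simplification comes from three observations. The measure $\nu$ absorbs every surface term. The minorising kernel is exactly the one that the orthogonality condition annihilates. Finally, an exact power has an energy that can be estimated from Lemma~\ref{L:core} alone, with no asymptotics of the profile.

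\begin{lemma}[Schur's test]\label{L:Schur}
Let $k\ge0$ be a symmetric kernel on a finite measure space with measure $\mu$. If $h>0$ and $\int k(r,s)h(s)\dd\mu(s)\le\lambda h(r)$ almost everywhere, then $k$ defines an operator of norm at most $\lambda$ on $L^2(\mu)$.
\end{lemma}

\begin{proof}
For unit vectors $u,v$, integrate $2|u(r)v(s)|\le u(r)^2\frac{h(s)}{h(r)}+v(s)^2\frac{h(r)}{h(s)}$ against $k(r,s)\dd\mu(r)\dd\mu(s)$. The right side integrates to at most $2\lambda$.
\end{proof}

In polar coordinates $\mathrm d\nu=\mathrm d\mu(r)\dd\omega$, where, by \eqref{E:LE}, $\mu$ is the finite measure on $(0,R]$ given by
\begin{equation}\label{E:mu}
w\dd\mu=-r^2\br'\dd r+R^2\delta_R.
\end{equation}
Let $K_l$ be the integral operator on $L^2(\mu)$ with kernel
\[
k_l(r,s):=\frac{4\pi}{2l+1}\,\frac{\min\{r,s\}^l}{\max\{r,s\}^{l+1}}.
\]

\begin{lemma}[Spherical harmonics decomposition]\label{L:modes}
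Let $\bt\in H$ and $f=\sum_{l,m}f_{lm}(r)Y_{lm}$. Then $\|f\|_\nu^2=\sum_{l,m}\|f_{lm}\|_\mu^2$ and
\[
\ip{\mb L\bt}{\bt}_{\br}=\sum_{l,m}\Lambda_{lm},\qquad\Lambda_{lm}:=\|f_{lm}\|_\mu^2-\ip{K_lf_{lm}}{f_{lm}}_\mu.
\]
\end{lemma}

\begin{proof}
The case $l=0$ of \eqref{E:Laplace} gives $V1\le4\pi\int s^{-1}\dd\mu(s)<\infty$. So $V$ is bounded on $L^2(\nu)$, by Lemma~\ref{L:Schur} with $h=1$. By \eqref{E:Laplace} again,
\begin{equation}\label{E:diag}
V(uY_{lm})=(K_lu)Y_{lm}\qquad\text{for }u\in L^2(\mu).
\end{equation}
The claim follows from \eqref{E:form} and Parseval's identity.
\end{proof}

For a radial function $q\in L^2(B_R)$ define
\begin{equation}\label{E:E}
\xi(r):=\frac1{r^2}\int_0^rq(s)s^2\dd s,\qquad E(q):=\int_{B_R}\left(\gamma\br^\gamma q^2-4\br w\frac{\xi^2}{r}\right)\mathrm d\mb x.
\end{equation}
The Cauchy--Schwarz inequality gives $3r\xi(r)^2\le\int_0^rq^2s^2\dd s$. We multiply by $4\pi\br w=-4\pi\bar p'$ and integrate over $(0,R)$. Since $\bar p(R)=0$, Fubini's theorem gives
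\begin{equation}\label{E:Hardy}
3\int_{B_R}\br w\frac{\xi^2}{r}\dd\mb x\le\int_{B_R}\bar p\,q^2\dd\mb x.
\end{equation}
In particular, $E$ is a continuous quadratic form on the radial functions in $L^2(B_R)$.

\begin{lemma}[Radial energy]\label{L:radial}
If $\bt=\xi(r)\mb e_r\in H$ and $q=\nabla\cdot\bt$, then
\begin{equation}\label{E:radial}
\ip{Vf}{f}_\nu=4\pi\int_{B_R}\br^2\xi^2\dd\mb x,\qquad\ip{\mb L\bt}{\bt}_{\br}=E(q).
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi$ is bounded and $q=\xi'+2\xi/r$, so $\xi$ and $q$ are related as in \eqref{E:E}. The radial field $\br\bt$ is a gradient, so the first identity follows from \eqref{E:form}. From $g=\br q+\br'\xi$, \eqref{E:LE} and \eqref{E:LE2} we obtain
\begin{align*}
\gamma\br^{\gamma-2}g^2&=\gamma\br^\gamma q^2-2\br w\xi q-\br'w\xi^2,\\
r^{-2}(r^2w\br\xi^2)'&=4\pi\br^2\xi^2-4\br w\xi^2/r+2\br w\xi q+\br'w\xi^2.
\end{align*}
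The left side of the second line integrates over $B_R$ to $4\pi R^2w(R)\xi(R)^2$, which by \eqref{E:bdry} is the surface part of $\|f\|_\nu^2$. Adding the two lines and integrating thus gives $\|f\|_\nu^2=E(q)+\ip{Vf}{f}_\nu$.
\end{proof}

\begin{proposition}[$l=0$ mode bound]\label{P:0}
If $\sigma>0$, then $\Lambda_{00}\ge\frac{\sigma}{1+\sigma}\|f_{00}\|_\mu^2$ for every $\bt\in H$.
\end{proposition}

\begin{proof}
The average of $O^T\bt(O\,\cdot)$ over $O\in SO(3)$ is a radial field in $H$. The map $\bt\mapsto f$ commutes with rotations, so the scalar attached to this average is $f_{00}Y_{00}$. We may therefore assume that $\bt$ is radial. By \eqref{E:radial}, \eqref{E:Hardy} and $\bar p\le(1-\kappa^{-\gamma})\br^\gamma$,
\[
\Lambda_{00}=E(q)\ge\int_{B_R}\left(\gamma\br^\gamma-\tfrac43\bar p\right)q^2\dd\mb x\ge\sigma\int_{B_R}\br^\gamma q^2\dd\mb x.
\]
By \eqref{E:radial}, \eqref{E:w} and \eqref{E:Hardy},
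\[
\ip{Vf}{f}_\nu\le3\int_{B_R}\br w\frac{\xi^2}r\dd\mb x\le\int_{B_R}\br^\gamma q^2\dd\mb x\le\frac{\Lambda_{00}}{\sigma}.
\]
Hence $\|f_{00}\|_\mu^2=\Lambda_{00}+\ip{Vf}{f}_\nu\le(1+\sigma^{-1})\Lambda_{00}$.
\end{proof}

\begin{proposition}[$l\ge1$ modes bound]\label{P:1}
For all $\gamma\in[1,2]$, $\kappa>1$ and $\bt\in H$,
\begin{equation}\label{E:l}
\Lambda_{lm}\ge\frac{2(l-1)}{2l+1}\|f_{lm}\|_\mu^2\qquad\text{for }l\ge1.
\end{equation}
If $\ip{\bt}{\mb e_i}_{\br}=0$ for $i=1,2,3$, then also $\Lambda_{1m}\ge\kappa^{-1}\|f_{1m}\|_\mu^2$.
\end{proposition}

\begin{proof}
By \eqref{E:mu} and an integration by parts, every Lipschitz function $u$ on $[0,R]$ satisfies
\begin{equation}\label{E:parts}
\int uw\dd\mu=\int_0^R\br\,(s^2u)'\dd s.
\end{equation}
Now $s^2k_1(r,s)=\frac{4\pi}{3r^2}\min\{r,s\}^3$, so the choice $u=k_1(r,\cdot)$ gives
\begin{equation}\label{E:eigen}
(K_1w)(r)=\frac{4\pi}{r^2}\int_0^r\br s^2\dd s=w(r).
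\end{equation}
Since $0\le k_l\le\frac3{2l+1}k_1$ for $l\ge1$, Lemma~\ref{L:Schur} with $h=w$ gives $\|K_l\|\le\frac{3}{2l+1}$. This proves \eqref{E:l}.

Suppose now that $\bt$ is orthogonal to the $\mb e_i$. As $rY_{1m}$ is a linear function of $\mb x$, \eqref{E:div} gives $\int rf_{1m}\dd\mu=\ip{f}{rY_{1m}}_\nu=0$. Hence $K_1f_{1m}=\widetilde Kf_{1m}$, where $\widetilde K$ has the symmetric kernel
\[
\tilde k(r,s):=k_1(r,s)-\frac{4\pi}3\frac{rs}{R^3}=\frac{4\pi}3\,rs\left(\frac1{\max\{r,s\}^3}-\frac1{R^3}\right)\ge0.
\]
By \eqref{E:eigen}, \eqref{E:parts} with $u(s)=s$, the bound $\br\ge1$ and \eqref{E:w},
\[
(\widetilde Kw)(r)=w(r)-\frac{4\pi r}{R^3}\int_0^R\br s^2\dd s\le w(r)-\frac{4\pi}3r\le\left(1-\frac1\kappa\right)w(r).
\]
Lemma~\ref{L:Schur} gives $\|\widetilde K\|\le1-\kappa^{-1}$, which proves the second claim.
\end{proof}

\begin{proposition}[A negative direction]\label{P:neg}
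If $1\le\gamma<4/3$ and $\kappa$ is sufficiently large, then there is a smooth radial field $\bt\in H$ with $\ip{\mb L\bt}{\bt}_{\br}<0$.
\end{proposition}

\begin{proof}
For $0\le a<3/2$ take $q=(3-a)r^{-a}\in L^2(B_R)$, so that $\xi=r^{1-a}$. Using $\br w=-\bar p'$ and integrating by parts, we find
\[
\frac{E(q)}{4\pi}=\int_0^R\left(\gamma(3-a)^2\br^\gamma-4(3-2a)\bar p\right)r^{2-2a}\dd r=4R^{3-2a}-A\int_0^R\br^\gamma r^{2-2a}\dd r,
\]
where $A:=4(3-2a)-\gamma(3-a)^2$. For $\kappa^\gamma>2$, Lemma~\ref{L:core} gives $R<1$ and
\[
\int_0^R\br^\gamma r^{2-2a}\dd r\ge\frac{\kappa^\gamma}{2}\,\frac{r_0^{3-2a}}{3-2a}\ge\frac{\kappa^\beta}{162},\qquad\beta:=\gamma-\left(1-\frac\gamma2\right)(3-2a).
\]
Both $A$ and $\beta$ are positive for the following choice of $a$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&a&A&\beta\\\hline
1\le\gamma\le\frac65&\frac35&\frac{36}{25}(5-4\gamma)&\frac1{10}(19\gamma-18)\\
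\frac65<\gamma<\frac43&0&3(4-3\gamma)&\frac12(5\gamma-6)
\end{array}
\]
Thus $E(q)\le4\pi(4-A\kappa^\beta/162)<0$ for large $\kappa$.

Fix such a $\kappa$. Since $E$ is continuous and $C_c^\infty((0,R))$ is dense in $L^2((0,R),r^2\mathrm dr)$, there is $\tilde q\in C_c^\infty((0,R))$ with $E(\tilde q)<0$. Let $\tilde\xi$ correspond to $\tilde q$ as in \eqref{E:E}. The field $\bt=\tilde\xi\mb e_r$ vanishes near the origin and is smooth on $\overline{B_R}$. Its divergence $\tilde q$ vanishes near $\partial B_R$. So $\bt\in H$, and $\ip{\mb L\bt}{\bt}_{\br}=E(\tilde q)<0$ by Lemma~\ref{L:radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:form}, $\ip{\mb L\bt}{\bt}_{\br}\le\|f\|_\nu^2$. The second inequalities in \eqref{E:upper} and \eqref{E:lower} follow from \eqref{E:norm}, because $\kappa^{\gamma-2}\le\br^{\gamma-2}\le1$.
\begin{enumerate}
\item Propositions~\ref{P:0} and~\ref{P:1} show that every $\Lambda_{lm}$ is non-negative. Under the orthogonality condition they give $\Lambda_{lm}\ge c\|f_{lm}\|_\mu^2$ for all $l$ and $m$, since $\frac{2(l-1)}{2l+1}\ge\frac25$ for $l\ge2$. Both assertions follow on summing with Lemma~\ref{L:modes}.
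\item Normalise the field given by Proposition~\ref{P:neg}.\qedhere
\end{enumerate}
\end{proof}

\appendix
\section{Spherical harmonics and Newtonian potentials}\label{A}

The following classical facts were used; see \cite{AtkinsonHan,Jackson} for the expansions. The real spherical harmonics $Y_{lm}$, with $l\ge0$ and $|m|\le l$, form an orthonormal basis of $L^2(S^2)$. The function $Y_{00}$ is constant, and the $rY_{1m}$ are non-zero multiples of the three coordinates.

The Newtonian potential of an $L^6$ density on a ball is continuous on $\R^3$, and so is that of a bounded density on a sphere. For $r,s>0$ and $\omega\in S^2$,
\begin{equation}\label{E:Laplace}
\int_{S^2}\frac{Y_{lm}(\omega')}{|r\omega-s\omega'|}\dd\omega'=\frac{4\pi}{2l+1}\,\frac{\min\{r,s\}^l}{\max\{r,s\}^{l+1}}\,Y_{lm}(\omega).
\end{equation}
For $r\ne s$ this is the multipole expansion of $|\mb x-\mb y|^{-1}$, and the case $r=s$ follows by the continuity just mentioned.

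Finally, if $\mb F\in L^2(\R^3;\R^3)$ has compact support and $U=|\mb x|^{-1}*(\nabla\cdot\mb F)$, then $\nabla U=-4\pi P\mb F$. Indeed, $|\mb x|^{-1}$ has Fourier transform $4\pi|\mb k|^{-2}$, so both sides have Fourier transform $-4\pi|\mb k|^{-2}(\mb k\cdot\widehat{\mb F})\,\mb k$.

\begin{thebibliography}{99}

\bibitem{AlyPerez} J.-J. Aly and J. P\'erez, On the stability of a gaseous sphere against non-radial perturbations, \emph{Mon. Not. R. Astron. Soc.} 259 (1992), 95--103.

\bibitem{Antonov} V. A. Antonov, Solution of the problem of stability of a stellar system with the Emden density law and spherical velocity distribution (in Russian), \emph{Vestnik Leningrad. Univ.} (1962).

\bibitem{AtkinsonHan} K. Atkinson and W. Han, \emph{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}, Springer, 2012.

\bibitem{HaoMiao} Z. Hao and S. Miao, On nonlinear instability of liquid Lane--Emden stars, arXiv:2304.06217.

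\bibitem{HaoXu} Z. Hao and J. Xu, Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity, arXiv:2610.32138.

\bibitem{Jackson} J. D. Jackson, \emph{Classical Electrodynamics}, Wiley, 1962.

\bibitem{JangMakino} J. Jang and T. Makino, Linearized analysis of barotropic perturbations around spherically symmetric gaseous stars governed by the Euler--Poisson equations, \emph{J. Math. Phys.} 61 (2020), 051508.

\bibitem{Lam24} K. M. Lam, Linear stability of liquid Lane--Emden stars, \emph{Quart. Appl. Math.} 82 (2024); arXiv:2208.06736.

\bibitem{Lam26} K. M. Lam, Nonradial linear stability of liquid Lane--Emden stars, arXiv:2603.03548.

\bibitem{LamTP} K. M. Lam, A turning point principle for liquid Lane--Emden stars, arXiv:2607.24530.

\bibitem{Lebovitz} N. R. Lebovitz, On Schwarzschild's criterion for the stability of gaseous masses, \emph{Astrophys. J.} 142 (1965), 229--242.

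\bibitem{LedouxPekeris} P. Ledoux and C. L. Pekeris, Radial pulsations of stars, \emph{Astrophys. J.} 94 (1941), 124--135.

\bibitem{Lenzmann} E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, \emph{Anal. PDE} 2 (2009), 1--27.

\bibitem{LinWangZhu} Z. Lin, Y. Wang and H. Zhu, Stability of non-isentropic gaseous stars, arXiv:2609.14250.

\bibitem{LinZeng} Z. Lin and C. Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, \emph{Comm. Pure Appl. Math.} 75 (2022), 2511--2572.

\bibitem{MeynTweedie} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{Schur} I. Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen, \emph{J. Reine Angew. Math.} 140 (1911), 1--28.

\end{thebibliography}

\end{document}
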